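# The exact minimax risk of adaptive Lévy density estimation at every sampling frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process with Lévy density $\nu$ is observed at $n$ times with step $\Delta$. Comte and Genon-Catalot (2011) proved oracle inequalities for $x^2\nu$ and $x^3\nu$, with unspecified leading constants, under the conditions $n\Delta^3\le1$ and $n\Delta^2\le1$. We prove an oracle inequality with leading constant $1+o(1)$ for all $\Delta\le1$, using 4 and 6 moments in place of 16 and 24. For $x^3\nu$, with an unknown Brownian component, we determine the minimax risk over Sobolev classes, including its constant, for every sequence $\Delta_n\le1$ with $n\Delta_n\to\infty$. A single adaptive estimator attains it. The classical rate for smoothness $a$ holds if and only if $n\Delta^{a+3/2}=O(1)$. For $x^2\nu$ without Brownian component, the threshold is $n\Delta^{2a+2}=O(1)$.

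## 1. Introduction

Let $Z_1,\dots,Z_n$ be the increments, over steps $\Delta\le1$, of a real Lévy process with arbitrary drift, Gaussian variance $\sigma^2$ and Lévy density $\nu$. Put $T=n\Delta$. For $k\in\{2,3\}$ we estimate
$$f(x)=x^k\nu(x)$$
in $L^2(\mathbb R)$. As in [1], we assume $\sigma=0$ when $k=2$, while $\sigma$ is unknown when $k=3$. Write $g^*(u)=\int e^{iux}g(x)\,dx$ and $F=f^*$. Let $f_m$ be the function with Fourier transform $F1_{[-m,m]}$.

### Previous results

The main theorems of Comte and Genon-Catalot [1, Theorems 3.1 and 4.1] bound the risk of an adaptive estimator by
$$C\inf_m\{\|f-f_m\|_2^2+m/T\}+\text{discretization bias}+C\log^2T/T.$$
Both assume $f\in L^2$ and $x^{2k}\nu\in L^2$. For $k=2$ they also require 16 moments, $F\in L^1$ and $n\Delta^3\le1$. For $k=3$ they require 24 moments and $n\Delta^2\le1$. No lower bound is given.

The strongest related results are as follows.

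- **Compound Poisson processes.** The sampling restriction was relaxed in [2] and removed by Duval and Kappus [3] and Coca [4]. Coca attains the minimax rate adaptively at any frequency. These results exclude a Brownian part and infinite activity.
- **General processes at arbitrary frequency.** Kappus and Reiß [5], following [6], obtain minimax rates in a weak loss. Trabs [7] and Steffen [8] give sup-norm upper bounds for the density, with bandwidths that depend on the class.
- **Low frequency.** Gugushvili [9] obtains logarithmic rates for finite-activity jump diffusions. Adaptive estimators for pure-jump processes are given in [10, 11].
- **High frequency.** For rates, adaptation and confidence bands when $\Delta\to0$ sufficiently fast, see [12–14].

These results concern rates. To our knowledge, no exact minimax constant was known in the model of [1], in any regime. Nor was an adaptive estimator known to be rate optimal across all regimes in the presence of a Brownian part. We obtain both.

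### Ideas used

Differentiating the logarithm of the empirical characteristic function is the standard spectral method [6–9, 14]. The optimal filter and least favourable prior are Pinsker's [15]. We also use weakly geometric blocks [16], linear aggregation on a small held-out sample [17, 18], and the median-of-means device [19]. Dominance of the bias under Gaussian noise is familiar from deconvolution [20, 21].

## 2. Results

Fix $q\in(1,2]$ and $S,M,K>0$. Let $\mathcal P$ be the class of processes as above with $f\in L^2$ and
$$\sigma^2+\int x^2\nu\le S,\qquad \mu:=\int x^{2k}\nu\le M,\qquad \|x^{2k}\nu\|_q\le K. \tag{1}$$
For $q=2$ the last condition is (H4) or (H6) of [1]. It can instead be deduced from any moment of order larger than $2k$, since for $q<2$ Hölder's inequality gives
$$\|x^{2k}\nu\|_q^q\le\|f\|_2^{2(q-1)}\Big(\int|x|^{2k/(2-q)}\nu\Big)^{2-q}.$$

Define
$$\psi(u)=Ee^{iuZ_1},\quad w=|\psi|^{-2},\quad W(b)=\sup_{|u|\le b}w(u),\quad \ell=\log T,\quad \varepsilon=1/\log\ell .$$
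For functions of the frequency $u$ we use $\langle G,G'\rangle=(2\pi)^{-1}\operatorname{Re}\int G\overline{G'}$ and its norm $\|\cdot\|$. Thus $\|g^*\|=\|g\|_2$. Put $D=-i\,d/du$. Throughout, $T$ is large.

### The estimator

We have $F=\Delta^{-1}D^k\log\psi$. For a subsample $I$ with empirical characteristic function $\hat\psi_I$, set
$$\hat F_I=\Delta^{-1}D^{k-1}(D\hat\psi_I/\hat\psi_I).$$
Hold out $\lfloor\varepsilon n\rfloor$ increments, and call the rest the main sample $I_0$. For $j\ge0$ let $b_j=(1+\varepsilon)^j$. The frequency blocks are $B_0=[-1,1]$ and $B_j=\{b_{j-1}<|u|\le b_j\}$. Put $\hat W_j=\sup_{|u|\le b_j}|\hat\psi_{I_0}(u)|^{-2}$.

Call $j$ *active* if $\sqrt{b_j}\,\hat W_j\le T/\ell^4$. For each active $j$, proceed as follows.

1. Let $G_j=\hat F_{I_0}1_{B_j}/\|\hat F_{I_0}1_{B_j}\|$, with $0/0=0$.
2. Let $N_j$ be the smallest odd integer that is at least $5+2\log(b_j\hat W_j)$. Split the held-out sample into $N_j$ consecutive groups of equal size, discarding fewer than $N_j$ observations.
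3. Let $y_j$ be the median of $\langle\hat F_I,G_j\rangle$ over these groups $I$. Use the value $0$ for a group whose $\hat\psi_I$ has a zero in $[-b_j,b_j]$.
4. Set
$$\tau_j^2=\frac{N_j^{k+2}\,\hat W_j\,(b_j^{1/q}+\Delta b_j)}{\varepsilon T},\qquad \hat c_j=\operatorname{sign}(y_j)\min\{(|y_j|-\tau_j)_+,\,T\}.$$

Define $\hat f$ by $\hat f^*=\sum_{j\text{ active}}\hat c_jG_j$. It depends only on the data, $\Delta$, $k$ and $q$.

The main sample supplies one direction in each block, and the held-out sample estimates only one scalar per block. This is why adaptation does not affect the leading constant.

**Theorem 1 (oracle inequality).** There are $C,T_0$, depending only on $S,M,K,q$, such that the following holds for all $\Delta\le1$, $T\ge T_0$ and all processes in $\mathcal P$. Let $m\ge1$ satisfy $\sqrt m\,W(m)\le T/(2\ell^4)$. Let $\lambda:\mathbb R\to[0,1]$ be even, nonincreasing on $[0,\infty)$, and zero for $|u|>m/(1+\varepsilon)$. Then
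$$E\|\hat f-f\|_2^2\le\frac{1+C\varepsilon}{2\pi}\int\Big[(1-\lambda(u))^2|F(u)|^2+\frac\mu T\lambda(u)^2w((1+\varepsilon)u)\Big]du+C\operatorname{Rem}(m),$$
where
$$\operatorname{Rem}(m)=\frac{W(m)\,(m^{1/q}+\Delta m)\log^{k+2}(emW(m))}{\varepsilon^2T}.$$

**Corollary 2.** Fix $\overline W\ge1$ and suppose only that $\Delta\le\ell^{-k-3}$. For large $T$,
$$E\|\hat f-f\|_2^2\le(1+C\varepsilon)\inf_{\substack{1\le m\le\pi T\\ W(2m)\le\overline W}}\Big\{\|f-f_m\|_2^2+\frac{(\mu+\varepsilon)W(2m)\,m}{\pi T}\Big\}+\frac{C(\log\log T)^c}{T},$$
with constants depending only on $S,M,K,q,\overline W$.

Section 4 shows that this corollary implies, for $\hat f$, the bounds of both main theorems of [1].

For $a,L>0$, let $\mathcal P(a,L)$ consist of the processes in $\mathcal P$ with
$$|f|_a^2:=\frac1{2\pi}\int|u|^{2a}|F(u)|^2du\le L.$$
Put
$$\mathcal R_n^*=\inf_{\tilde f}\sup_{\mathcal P(a,L)}E\|\tilde f-f\|_2^2,\qquad \widehat{\mathcal R}_n=\sup_{\mathcal P(a,L)}E\|\hat f-f\|_2^2,$$
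where the infimum is over all estimators. Pinsker's constant is
$$P=\big((2a+1)L\big)^{1/(2a+1)}\Big(\frac{aM}{\pi(a+1)}\Big)^{2a/(2a+1)}.$$
In the next two theorems, $\Delta=\Delta_n\le1$ is any sequence with $T\to\infty$.

**Theorem 3 (exact minimax risk).** Let $k=3$. For all $a,L,S,M,K>0$,
$$\widehat{\mathcal R}_n\sim\mathcal R_n^*\sim\min_{m>0}\Big\{Lm^{-2a}+\frac M{\pi T}\int_0^m\big(1-(u/m)^a\big)^2e^{S\Delta u^2}du\Big\}. \tag{2}$$
With $\gamma_n=n\Delta^{a+3/2}$, there are three regimes.

- If $\gamma_n\to0$, then $\mathcal R_n^*\sim PT^{-2a/(2a+1)}$.
- If $\gamma_n\to\gamma\in(0,\infty)$, then
$$T^{2a/(2a+1)}\mathcal R_n^*\to\min_{r>0}\Big\{Lr^{-2a}+\frac M\pi\int_0^r\big(1-(t/r)^a\big)^2e^{S\gamma^{2/(2a+1)}t^2}dt\Big\}.$$
- If $\gamma_n\to\infty$, which includes fixed $\Delta$, then $\mathcal R_n^*\sim L\,(S\Delta/\log\gamma_n)^a$.

The rate $T^{-2a/(2a+1)}$ is attainable if and only if $\gamma_n=O(1)$.

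**Theorem 4 (no Brownian part).** Let $k=2$, $a>1/2$ and $\gamma_n=n\Delta^{2a+2}$. Then
$$\widehat{\mathcal R}_n\asymp\mathcal R_n^*\asymp T^{-2a/(2a+1)}+\Big(\frac{\Delta}{\log(2+\gamma_n)}\Big)^{2a}.$$
The rate $T^{-2a/(2a+1)}$ is attainable if and only if $\gamma_n=O(1)$. If $\gamma_n\to0$, then $\widehat{\mathcal R}_n\sim\mathcal R_n^*\sim PT^{-2a/(2a+1)}$.

**Remarks.** The condition $n\Delta^{a+3/2}=O(1)$ occurs in the proof of [1, Proposition 4.2], as one of three conditions used for a nonadaptive bound. Theorem 3 shows that it is necessary, and sufficient by itself.

For $k=2$ we do not identify the constant when $\gamma_n\not\to0$. For compound Poisson processes at fixed $\Delta$, the remainder in Theorem 1 loses a logarithmic factor compared with [4].

## 3. Linearization

In Sections 3 and 4, $C$ depends only on $S,M,K,q$. Adding a constant to all increments changes neither $|\hat\psi_I|$ nor $\hat F_I$. We may therefore assume that $Z=Z_1$ is centred.

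The cumulants of $Z$ of orders $2,\dots,2k$ are bounded by $\Delta(S+M)$. Hence
$$EZ^{2k}=\Delta\mu+O(\Delta^2),\qquad E|Z|^r\le C\Delta\quad(2\le r\le2k). \tag{3}$$
The Lévy–Khintchine formula gives
$$\log w(u)=\Delta\Big(\sigma^2u^2+\int|e^{iux}-1|^2\nu(x)\,dx\Big)\le S\Delta u^2. \tag{4}$$
Put $\kappa_j=D^j\log\psi$ and $\rho=1+\log w$. We have $\kappa_1=\Delta\big(i\sigma^2u+\int x(e^{iux}-1)\nu\big)$. Cauchy–Schwarz and the identity in (4) give the first of the bounds
$$|\kappa_1|^2\le S\Delta\rho,\qquad |\kappa_2|+|\kappa_3|\le C\Delta, \tag{5}$$
and (1) gives the second.

**Lemma 5.** Let $q'=q/(q-1)$. For bounded continuous $\varphi\ge0$,
$$E[Z^{2k}\varphi(Z)]\le C\Delta\|\varphi\|_{q'}+C\Delta^2\|\varphi\|_\infty .$$

*Proof.* Let $J_1,J_2,\dots$ be the jumps in $(0,\Delta]$, and let $Q=\sum_iJ_i^k$. The joint cumulant of $r$ copies of $Z$ and $s\ge1$ copies of $Q$ is $\Delta\int x^{r+sk}\nu$, for $r+sk\le2k$. So each of $EZ^{2k}$, $E[Z^kQ]$ and $EQ^2$ equals $\Delta\mu+O(\Delta^2)$. Therefore $E(Z^k-Q)^2\le C\Delta^2$. Now
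$$Z^{2k}\le2(Z^k-Q)^2+2\sum_{i\ne i'}|J_iJ_{i'}|^k+2\sum_iJ_i^{2k}.$$
The double sum has mean $(\Delta\int|x|^k\nu)^2$. For the last sum, Mecke's formula for Poisson processes and Hölder's inequality give
$$E\sum_iJ_i^{2k}\varphi(Z)=\Delta\,E\int x^{2k}\nu(x)\varphi(Z+x)\,dx\le\Delta K\|\varphi\|_{q'}.\qquad\square$$

For a subsample $I$, define
$$\eta_0=\hat\psi_I/\psi-1,\qquad\eta_j=D^j\eta_0,\qquad\xi_I=\eta_k/\Delta,\qquad R_I=(\hat F_I-F-\xi_I)1\{|\eta_0|\le1/2\}.$$

**Lemma 6.** Let $n'=|I|$ and $t=n'\Delta\ge1$. Let $b\ge1$ satisfy $\sqrt b\,W(b)\le n'$, and put
$$\mathcal U(b)=W(b)(b^{1/q}+\Delta b)\log^k(eW(b)).$$
Then:

1. $E\xi_I(u)=0$ and $E|\xi_I(u)|^2\le t^{-1}w(u)\big[(1+\varepsilon)\mu+C\varepsilon^{-1}\Delta\rho(u)^k\big]$.
2. $E\|R_I1_{[-b,b]}\|^2\le C\,\mathcal U(b)/t$.
3. $E\langle\xi_I,G\rangle^2\le C\,\mathcal U(b)/t$ for every deterministic $G$ supported in $[-b,b]$ with $\|G\|\le1$.

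*Proof.* We have $D^j(e^{iuz}/\psi)=\Pi_j(z,u)e^{iuz}/\psi$, where
$$\Pi_1=z-\kappa_1,\qquad\Pi_2=\Pi_1^2-\kappa_2,\qquad\Pi_3=\Pi_1^3-3\kappa_2\Pi_1-\kappa_3.$$
By (3) and (5), for $1\le j\le k$ and $2\le r\le2k/j$,
$$E|\Pi_j(Z,u)|^r\le C\Delta\rho^{jr/2},\qquad E|\Pi_k(Z,u)-Z^k|^2\le C\Delta^2\rho^k. \tag{6}$$
For $j\ge1$, $\eta_j$ is the average of the variables $\Pi_j(Z_i,u)e^{iuZ_i}/\psi$. These are centred, because $E[e^{iuZ}/\psi]\equiv1$. Assertion 1 now follows from (3) and (6).

*Assertion 2.* Rosenthal's inequality, (6) and $t\ge1$ give
$$E|\eta_j|^r\le C(w\rho^j\Delta/n')^{r/2}\qquad(1\le j\le k,\ 2\le r\le2k/j). \tag{7}$$
If $(X_i,Y_i)$ are i.i.d. centred pairs with $|Y_i|\le y$, expanding the squares gives $E\big[|\sum X_i|^2|\sum Y_i|^2\big]\le4n'^2y^2E|X_1|^2$. With $y=2\sqrt w$ this yields
$$E|\eta_0\eta_k|^2\le Cw^2\rho^k\Delta/n'^2.$$
Since $\Delta(\hat F_I-F)=D^k\log(1+\eta_0)$,
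$$\Delta|R_I|\le\begin{cases}2|\eta_0\eta_2|+4|\eta_1|^2,&k=2,\\ 2|\eta_0\eta_3|+12|\eta_1\eta_2|+16|\eta_1|^3,&k=3.\end{cases}$$
Use (7), the bound $w\le n'$, and $E|\eta_1\eta_2|^2\le(E|\eta_1|^6)^{1/3}(E|\eta_2|^3)^{2/3}$. We get $E|R_I|^2\le Cw^2\rho^k/(tn')$ on $[-b,b]$. Integrate, and note that $bW(b)/n'\le\sqrt b\le b^{1/q}$.

*Assertion 3.* Write
$$\langle\xi_I,G\rangle=t^{-1}\sum_{i\in I}\operatorname{Re}\big[Z_i^kg(Z_i)+g_1(Z_i)\big],$$
where
$$g(z)=\frac1{2\pi}\int\frac{e^{iuz}\overline G}{\psi}\,du,\qquad g_1(z)=\frac1{2\pi}\int(\Pi_k(z,u)-z^k)\frac{e^{iuz}\overline G}{\psi}\,du.$$
The summands are independent and centred.

Plancherel and Cauchy–Schwarz give $\|g\|_2^2\le W(b)$ and $\|g\|_\infty^2\le bW(b)$. Hence $\||g|^2\|_{q'}\le b^{1/q}W(b)$, and Lemma 5 gives $E|Z^kg(Z)|^2\le C\Delta\,\mathcal U(b)$. Cauchy–Schwarz and (6) give
$$E|g_1(Z)|^2\le C\Delta^2bW(b)\log^k(eW(b))\le C\Delta\,\mathcal U(b).$$
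Multiplying by $n'/t^2=1/(\Delta t)$ finishes the proof. $\square$

## 4. Proof of Theorem 1 and Corollary 2

Let $\Theta_j=\|F1_{B_j}\|^2$ and $\mathcal L_j=\|(\hat f^*-F)1_{B_j}\|^2$. The total loss is $\sum_j\mathcal L_j$. For inactive $j$ we have $\mathcal L_j=\Theta_j$.

**Step 1: a good event.** Only blocks with $\sqrt{b_j}\le T/\ell^4$ can be active, and there are at most $C\ell^2$ of them. Since $|F|\le S+M$, they satisfy $\Theta_j\le T^2$ and hence $\mathcal L_j\le4T^2$. For active $j$ we have $N_j\le7+4\ell$. So each group has size at least $\varepsilon n/(2N_j)\ge n/\ell^2$.

Call a subsample *accurate* if
$$\sup_{|u|\le T^2}|\hat\psi_I(u)-\psi(u)|\le\frac{\ell^2}{4\sqrt T}.$$
A fixed subsample of size at least $T/\ell^2$ is accurate with probability at least $1-CT^{-5}$. Indeed, by Markov's inequality $\hat\psi_I-\psi$ is $T^5$-Lipschitz outside an event of probability $CT^{-5}$. At each point of a grid of mesh $T^{-6}$, Hoeffding's inequality bounds the probability of a deviation larger than $\ell^2/(8\sqrt T)$ by $4e^{-c\ell^2}$.

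Let $\Omega_0$ be the event that $I_0$ is accurate. Let $\Omega\subset\Omega_0$ be the event that all groups used are also accurate. Given the main sample, the groups are fixed and number at most $C\ell^3$. Thus $\Pr(\Omega^c)\le CT^{-4}$. On $\Omega^c$, the blocks that can be active contribute at most $C/T$ to the risk.

On $\Omega_0$, if $|u|\le T^2$ and either $|\psi(u)|$ or $|\hat\psi_{I_0}(u)|$ is at least $\ell^2/\sqrt T$, their ratio lies in $[3/4,4/3]$. This has three consequences.

- On $\Omega_0$, every $j$ with $b_j\le m$ is active.
- On $\Omega_0$, every active $j$ satisfies $1/2\le\hat W_j/W(b_j)\le2$.
- On $\Omega$, the main sample and the groups satisfy $|\eta_0|\le1/3$ on every active block. There $\hat F_I=F+\xi_I+R_I$.

**Step 2: the medians.** For active $j$, let $c_j=\langle F,G_j\rangle$, and let $\zeta_j$ be the median of $\langle\xi_I+R_I,G_j\rangle$ over the groups. On $\Omega$ we have $y_j=c_j+\zeta_j$.

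Condition on a main sample in $\Omega_0$. Lemma 6 applies to each group with $b=b_j$. The $N_j$ variables in the median are therefore independent, with second moments at most $s_j^2:=C\tau_j^2/N_j$. If $|\zeta_j|>x$, at least half of them exceed $x$ in modulus. Chebyshev's inequality and a union bound give
$$\Pr(|\zeta_j|>x)\le(2s_j/x)^{N_j}.$$
Since $N_j\ge5$, integration gives $E[\zeta_j^2;|\zeta_j|>x]\le2x^2e^{-N_j}$ for $x\ge2es_j$.

If $N_j$ exceeds a suitable constant, we may take $x=\tau_j$. Otherwise we use $E\zeta_j^2\le Cs_j^2$. In both cases, because $b_j\hat W_j\le e^{N_j/2}$,
$$E[\zeta_j^2;|\zeta_j|>\tau_j]\le C\tau_j^2e^{-N_j}\le\frac{Ce^{-N_j/4}}{\varepsilon T}\le\frac{Cb_j^{-1/2}}{\varepsilon T}.$$
Summing over $j$,
$$E\Big[1_\Omega\sum_{j\text{ active}}\zeta_j^21\{|\zeta_j|>\tau_j\}\Big]\le\frac C{\varepsilon^2T}. \tag{8}$$

**Step 3: the loss on one block.** Work on $\Omega$, with $j$ active. If $|\zeta_j|\le\tau_j$, the soft-thresholded value of $y_j$ lies between $0$ and $c_j$, within $2\tau_j$ of $c_j$. Otherwise it is within $2|\zeta_j|$ of $c_j$. Clipping at $T\ge|c_j|$ cannot increase the error. Since $\mathcal L_j=\Theta_j-c_j^2+(\hat c_j-c_j)^2$,
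$$\mathcal L_j\le\min\{\Theta_j,\ \Theta_j-c_j^2+4\tau_j^2\}+4\zeta_j^21\{|\zeta_j|>\tau_j\}. \tag{9}$$
Moreover, $\Theta_j-c_j^2=\min_{x\in\mathbb R}\|(x\hat F_{I_0}-F)1_{B_j}\|^2$.

**Step 4: comparison with the filter.** Let $\bar\lambda=1$ on $B_0$, and $\bar\lambda=\lambda(b_{j-1})$ on $B_j$ for $j\ge1$. Then $\lambda\le\bar\lambda\le1$, and $\bar\lambda(u)\le\lambda(u/(1+\varepsilon))$ for $|u|>1$. Also, $\bar\lambda$ vanishes on $B_j$ unless $b_j\le m$.

In (9), use the second term of the minimum where $\bar\lambda>0$, and the first elsewhere. On $\Omega$,
$$\sum_j\mathcal L_j\le\|(\bar\lambda-1)F+\bar\lambda\xi_{I_0}+\bar\lambda R_{I_0}\|^2+4\sum_{b_j\le m}\tau_j^2+4\sum_{j\text{ active}}\zeta_j^21\{|\zeta_j|>\tau_j\}.$$
Summing geometric series bounds the middle term by $C\operatorname{Rem}(m)$. The last term is controlled by (8). Since $\xi_{I_0}$ is centred, the first term has expectation at most
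$$(1+\varepsilon)\big(\|(1-\lambda)F\|^2+E\|\bar\lambda\xi_{I_0}\|^2\big)+2\varepsilon^{-1}E\|R_{I_0}1_{[-m,m]}\|^2.$$
Apply Lemma 6 with $b=m$ and $t\ge(1-\varepsilon)T$, and use
$$\int\bar\lambda^2w\le2W(1)+(1+\varepsilon)\int\lambda(u)^2w((1+\varepsilon)u)\,du.$$
This proves Theorem 1. $\square$

**Proof of Corollary 2.** Apply Theorem 1 with $\lambda=1_{[-m,m]}$ and with $(1+\varepsilon)m$ in place of $m$. For large $T$, Young's inequality bounds $T$ times the remainder term by
$$C\varepsilon^{-2}\big(m^{1/q}\log^{k+2}(em)+m/\ell\big)\le\varepsilon m/\pi+C\varepsilon^{-c}.\qquad\square$$

**Comparison with [1].** The assumptions of [1] imply $\Delta\le T^{-1/2}$, so Corollary 2 applies.

For $k=3$, the cutoffs in [1] satisfy $m\le\pi\sqrt T$. Then (4) and $n\Delta^2\le1$ give $W(2m)\le e^{4\pi^2S}$.

For $k=2$, the identity $\int(1-\cos ux)x^{-2}dx=\pi|u|$ gives
$$\log w(u)\le2\pi\|f\|_\infty\Delta|u|\le\|F\|_1\Delta|u|. \tag{10}$$
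So $W(2m)$ is bounded for $m\le1/\Delta$. Replacing a cutoff in $(1/\Delta,\pi T]$ by $1/\Delta$ adds at most $\frac{\Delta^2}{2\pi}\int_{|u|\le\pi T}u^2|F|^2$ to the squared bias. That term is already present in [1, Theorem 3.1].

## 5. A lower bound valid at every frequency

From now on, $d=k-1$.

**Proposition 7.** Let $\alpha\ge0$ be continuous with compact support in $(0,\infty)$, and suppose $\pi^{-1}\int t^{2a}\alpha(t)\,dt<L$. Let $0<\delta<1$. There is $A'>0$, equal to $(1-\delta)S$ if $k=3$, with the following property. Along any sequence $(n,\Delta,m)$ with $\Delta\le1$ and $m\to\infty$,
$$m^{2a}\mathcal R_n^*\ge\frac{1-\delta}\pi\int_0^\infty\frac{\alpha v}{\alpha+v}\,dt-o(1),\qquad v(t)=\frac{Mm^{2a+1}}Te^{A'\Delta(mt)^d}.$$

*Proof.* We perturb a low-intensity compound Poisson component whose jumps lie far from the origin. Its jump law is a Gaussian mixture, which makes the smoothing caused by the rest of the process explicit.

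Fix a small $\delta'>0$ and put $M'=(1-\delta')M$. In this proof, constants $C,c$ may depend on all fixed parameters, but not on $n,\Delta,m$.

**Step 1: a background process.** We choose a process with Lévy density $\nu_0$ whose increment has the form $X=\sqrt\Gamma\,\mathcal N'$, with $\mathcal N'$ standard normal and independent of $\Gamma$. We also choose $s>0$ so that $V=s^2\Gamma/(s^2+\Gamma)$ satisfies
$$Ee^{-u^2V}\le(1+o(1))e^{-A'\Delta u^d}\quad\text{as }u\to\infty,\text{ uniformly in }\Delta\le1. \tag{11}$$

For $k=3$, take a Brownian motion, so that $\nu_0=0$ and $\Gamma=\sigma^2\Delta$. Choose $\sigma^2<S$ and $s$ with $\sigma^2s^2/(\sigma^2+s^2)\ge(1-\delta)S$. Then (11) holds.

For $k=2$, subordinate a Brownian motion by the driftless subordinator with Lévy density $c_0y^{-3/2}1_{(0,1]}(y)$. By [22, Theorem 30.1], the result has no Gaussian part, and
$$\nu_0(x)=\int_0^1\frac{e^{-x^2/(2y)}}{\sqrt{2\pi y}}\,c_0y^{-3/2}dy=\frac{2c_0e^{-x^2/2}}{\sqrt{2\pi}\,x^2}.$$
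Thus $x^2\nu_0$ is $c_0$ times a fixed Schwartz function. Take $s=1$. Since $V\ge\frac12\min(1,\Gamma)$,
$$Ee^{-u^2V}\le e^{-u^2/2}+\exp\Big(-c_0\Delta\int_0^1(1-e^{-u^2y/2})y^{-3/2}dy\Big).$$
The integral is asymptotic to $\sqrt{2\pi}\,u$. So (11) holds with $A'=2c_0$.

**Step 2: the component to be perturbed.** Let $\phi$ be the convolution of $1_{[0,H]}$ with the $N(0,s^2)$ density. Then $0<\phi<1$, $\int\phi=H$ and $\int_0^H(1-\phi)\le s$. Put
$$\Lambda=M'x_0^{-2k},\qquad\nu_1(x_0+y)=\Lambda\phi(y)/H,\qquad\omega(y)=(1+y/x_0)^k\phi(y),$$
and let $f_0=x^k(\nu_0+\nu_1)$.

As $x_0\to\infty$ with $H$ fixed, $\omega\to\phi$ in the Schwartz space. Furthermore,
$$\int x^2\nu_1\to0,\quad|x^k\nu_1|_a\to0,\quad\int x^{2k}\nu_1\to M',\quad\|x^{2k}\nu_1\|_q\to\frac{M'\|\phi\|_q}H\le M'H^{1/q-1}.$$
Choose $c_0$ small (if $k=2$), then $H$ large, then $x_0$ large. We can arrange that the three inequalities (1) hold strictly for $\nu_0+\nu_1$, and that
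$$|f_0|_a+\Big(\frac1\pi\int t^{2a}\alpha\Big)^{1/2}<\sqrt L,\quad\|\omega\|_2^2\le H,\quad\frac2H\int_0^H|1-\omega|\le\delta',\quad2\Lambda\le\delta'. \tag{12}$$

**Step 3: the prior.** For $j\ge1$ put
$$u_j=\pi j/H,\qquad t_j=u_j/m,\qquad\chi_j(y)=\sqrt{2/H}\cos(u_jy),\qquad p_j=H^{-1}m^{-2a-1}\alpha(t_j).$$
We use only the indices with $p_j>0$. There are $O(m)$ of them, and they satisfy $u_j\asymp m$.

Let $\theta_j=\sqrt{p_j}\,\vartheta_j$, where the $\vartheta_j$ are i.i.d. Their density is symmetric, smooth and compactly supported, with variance $1$ and Fisher information at most $1+\delta'$. Such a density is obtained by multiplying a normal density by the square of a wide smooth cutoff, then normalizing and rescaling. Define
$$g_\theta(x_0+y)=\frac{Hx_0^k}{M'}\sum_j\theta_j\chi_j(y),\qquad\nu_\theta=\nu_0+\nu_1(1+g_\theta).$$
Then $f_\theta=x^k\nu_\theta$ satisfies
$$(f_\theta-f_0)(x_0+y)=\omega(y)\sum_j\theta_j\chi_j(y).$$
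If $\|g_\theta\|_\infty\le1/2$, the data come from the background process plus an independent compound Poisson process with Lévy density $\nu_1(1+g_\theta)$. For other $\theta$, use the law corresponding to $\theta=0$.

We claim that, with prior probability tending to one,
$$\|g_\theta\|_\infty\le m^{-a/2}\quad\text{and the process belongs to }\mathcal P(a,L). \tag{13}$$

At each $x$, Hoeffding's inequality gives $\Pr(|g_\theta(x)|>m^{-a/2}/2)\le2e^{-cm^a}$. The function $g_\theta$ has period $2H$ and Lipschitz constant $O(m^2)$. A union bound over a grid proves the first part of (13). The inequalities (1) follow, since they were strict at $\theta=0$.

For the Sobolev constraint, note that
$$(\omega\chi_j)^*(u)=(2H)^{-1/2}[\omega^*(u+u_j)+\omega^*(u-u_j)]$$
and that $\sup_u\sum_j|\omega^*(u\pm u_j)|<\infty$. Cauchy–Schwarz gives
$$|(f_\theta-f_0)^*(u)|^2\le C\sum_j\theta_j^2\big(|\omega^*(u+u_j)|+|\omega^*(u-u_j)|\big).$$
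Consequently,
$$\|f_\theta-f_0\|_2^2\le C\sum_j\theta_j^2\le Cm^{-2a},\qquad\mathcal Q:=|f_\theta-f_0|_a^2\le Cm^{2a}\sum_j\theta_j^2. \tag{14}$$
Since $|\omega\chi_j|_a^2\sim u_j^{2a}\|\omega\|_2^2/H$, a Riemann sum gives $E\mathcal Q\le\pi^{-1}\int t^{2a}\alpha+o(1)$.

Write $\mathcal Q=\vartheta^{\mathsf T}B\vartheta$ with $B$ positive semidefinite. Its trace $E\mathcal Q$ is bounded, and its operator norm is $O(1/m)$ by (14). Hence $\operatorname{Var}\mathcal Q\le C\operatorname{tr}B^2\to0$. Together with (12), this proves (13).

**Step 4: Fisher information.** Suppose $\|g_\theta\|_\infty\le3m^{-a/2}$. An increment is $Z=X+\sum_{i\le N}Y_i$. Here $N$ is Poisson with mean $\Delta\Lambda_\theta$, where $\Lambda_\theta=\int\nu_1(1+g_\theta)=(1+o(1))\Lambda$. The $Y_i$ have density $\nu_1(1+g_\theta)/\Lambda_\theta$.

Let $\dot g=\partial g_\theta/\partial\theta_j$ and $r=\dot g/(1+g_\theta)$. The likelihood of $(X,N,Y_1,\dots,Y_N)$ is smooth in $\theta_j$. Its score is $\sum_{i\le N}r(Y_i)$ minus the mean of that sum, and is bounded by $C(1+N)$. The score of $Z$ is the conditional expectation of this score given $Z$.

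By symmetry, $E[\sum_ir(Y_i)\mid N,Z]=N\,E[r(Y_1)\mid N,Z]$. Given $N\ge1$, $Z$ is a function of $(X+Y_1,Y_2,\dots,Y_N)$. Jensen's inequality therefore bounds the information $\mathcal I_j$ of the $n$ increments about $\theta_j$:
$$\mathcal I_j\le n\,E[N^2]\,\mathcal J(\theta)=T\Lambda_\theta(1+\Delta\Lambda_\theta)\,\mathcal J(\theta).$$
Here, with $P_X$ denoting the law of $X$,
$$\mathcal J(\theta)=E\big(E[r(Y_1)\mid X+Y_1]^2\big)=\frac1{\Lambda_\theta}\int\frac{((\nu_1\dot g)*P_X)^2}{(\nu_1(1+g_\theta))*P_X}\le(1+o(1))\mathcal J(0).$$

At $\theta=0$ we can write $Y_1=x_0+U+s\mathcal N$, with $U$ uniform on $[0,H]$ and $\mathcal N$ standard normal. Enlarge the conditioning to $(U,\Gamma,s\mathcal N+X)$. Then $s\mathcal N$ is conditionally normal with variance $V$ and some mean $z$, and $(z,V)$ is independent of $U$. The conditional mean of $\chi_j(U+s\mathcal N)$ is
$$e^{-u_j^2V/2}\chi_j(U+z).$$
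The average of $\chi_j^2$ over any interval of length $H$ is $1/H$. Hence $\mathcal J(0)\le H(M'\Lambda)^{-1}Ee^{-u_j^2V}$. By (11) and (12), uniformly in $j$,
$$\mathcal I_j\le(1+o(1))\frac{1+\delta'}{1-\delta'}\cdot\frac{Hm^{2a+1}}{v(t_j)}. \tag{15}$$

**Step 5: the Bayes risk.** We use the van Trees inequality [23] in the following form. Suppose that a regular scalar model has information at most $\mathcal I$, and that a smooth compactly supported prior has information $\mathcal I_0$. Then the Bayes quadratic risk for an affine function of the parameter with slope $c$ is at least $c^2/(\mathcal I+\mathcal I_0)$.

The $\chi_j$ are orthonormal on $[0,H]$. By Bessel's inequality, the loss of any estimator dominates the sum of the squared errors of the induced estimates of
$$\int_0^H(f_\theta-f_0)(x_0+y)\chi_j(y)\,dy.$$
The $j$th quantity is affine in $\theta_j$, with slope $\int_0^H\omega\chi_j^2\ge1-\delta'$.

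Let $E_j$ be the event that $g_\theta$, with its $j$th term removed, has sup-norm at most $2m^{-a/2}$. This event does not involve $\theta_j$. For large $m$ it contains the event (13), and on $E_j$ the bound (15) holds for every value of $\theta_j$ in the support of the prior.

Apply the van Trees inequality on $E_j$, conditionally on the other coordinates, and sum over $j$. If $\delta'$ is small enough in terms of $\delta$, the Bayes risk is, for large $m$, at least
$$\frac{1-\delta}{Hm^{2a+1}}\sum_j\frac{\alpha v}{\alpha+v}(t_j)\ \ge\ m^{-2a}\Big(\frac{1-\delta}\pi\int\frac{\alpha v}{\alpha+v}-o(1)\Big).$$
For the last step, the mesh is $\pi/(Hm)$, $v$ is increasing and $\alpha$ is uniformly continuous. The expression $\alpha v/(\alpha+v)$ is nondecreasing in $v$ and $1$-Lipschitz in $\alpha$, so the error is uniform in $v$.

Finally, by (14), all $f_\theta$ lie in an $L^2$ ball of radius $Cm^{-a}$ about $f_0$. Projecting an estimator onto this ball does not increase its loss at any $f_\theta$, and makes that loss $O(m^{-2a})$. The complement of (13) then contributes $o(m^{-2a})$ to the Bayes risk. The proposition follows. $\square$

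## 6. Proof of Theorems 3 and 4

On $\mathcal P(a,L)$ we have
$$w(u)\le e^{A\Delta|u|^d}.$$
For $k=3$ this is (4), with $A=S$. For $k=2$ and $a>1/2$, it follows from (10) and Cauchy–Schwarz, with $A=2S+(4\pi L/(2a-1))^{1/2}$.

**Scaling.** Define $m_n$ and $\beta_n$ by
$$m_n^{2a+1}e^{\beta_n}=T,\qquad\beta_n=A\Delta m_n^d. \tag{16}$$
Then $m_n\to\infty$. With $\gamma_n$ as in the respective theorem,
$$\beta_n^{(2a+1)/d}e^{\beta_n}=A^{(2a+1)/d}\gamma_n.$$
So $\beta_n$ tends to zero, or is bounded, exactly when $\gamma_n$ does. If $\gamma_n\to\infty$, then $\beta_n\sim\log\gamma_n$. For any fixed $A>0$, it follows that
$$m_n^{-2a}=\Big(\frac{e^{\beta_n}}T\Big)^{\frac{2a}{2a+1}}=\Big(\frac{A\Delta}{\beta_n}\Big)^{\frac{2a}d}\asymp T^{-\frac{2a}{2a+1}}+\Big(\frac\Delta{\log(2+\gamma_n)}\Big)^{\frac{2a}d}. \tag{17}$$

For $0\le\beta<\infty$, put $v_\beta(t)=Me^{\beta(t^d-1)}$ and
$$\Phi(\beta)=\min_{r>0}\Big\{Lr^{-2a}+\frac1\pi\int_0^r\big(1-(t/r)^a\big)^2v_\beta(t)\,dt\Big\}.$$
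Set $\Phi(\infty)=L$. A direct calculation gives $\Phi(0)=P$.

The function $\Phi$ is positive and continuous on $[0,\infty]$. Near a finite $\beta$, the minimization can be restricted to a compact range of $r$. As $\beta\to\infty$, the integral tends to $0$ for $r<1$, and it tends to $\infty$ uniformly on $r\ge r_0$ for any $r_0>1$.

For $k=3$, the right side of (2) equals $m_n^{-2a}\Phi(\beta_n)$. By passing to subsequences, we may assume that $\beta_n\to\beta\in[0,\infty]$.

**Upper bound.** We show, for both values of $k$, that
$$\limsup m_n^{2a}\widehat{\mathcal R}_n\le\Phi(\beta). \tag{18}$$

Suppose $\beta<\infty$. Fix $r>0$, and apply Theorem 1 with $m=(1+\varepsilon)rm_n$ and $\lambda(u)=(1-|u/(rm_n)|^a)_+$. Here $W(m)$ is bounded, $m_n\asymp T^{1/(2a+1)}$ and $\Delta=O(m_n^{-d})$. So $m$ satisfies the condition of Theorem 1, and $\operatorname{Rem}(m)=o(m_n^{-2a})$ uniformly over the class.

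The squared bias is at most $L(rm_n)^{-2a}$. The variance term is at most
$$m_n^{-2a}\Big(\frac1\pi\int_0^r\big(1-(t/r)^a\big)^2v_\beta(t)\,dt+o(1)\Big).$$
Minimizing over $r$ gives (18).

Suppose $\beta=\infty$. Fix $r<1$, and take $\lambda=1_{[-rm_n,rm_n]}$ and $m=(1+\varepsilon)rm_n$. For some $c\in(0,1)$ and all large $n$, $W(m)\le e^{(1-c)\beta_n}$. By (16), there is $c'>0$ such that
$$\sqrt m\,W(m)\le CT^{1-c'},\qquad e^{-c\beta_n}\big(m_n^{1/q-1}+\Delta\big)\le CT^{-c'}.$$
The second bound uses $\Delta=\beta_n/(Am_n^d)$. Thus $m$ again satisfies the condition of Theorem 1, and
$$m_n^{2a}\operatorname{Rem}(m)\le CT^{-c'}\ell^{k+2}\varepsilon^{-2}\to0.$$
The variance term is $O(m_n^{-2a}e^{-c\beta_n})$. The squared bias is at most $L(rm_n)^{-2a}$. Letting $r\uparrow1$ proves (18).

**The least favourable profile.** Let $\beta<\infty$, and let $r$ attain $\Phi(\beta)$. Differentiating the objective with respect to $x=r^{-a}$ gives
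$$Lx=\frac1\pi\int_0^\infty t^a(1-xt^a)_+v_\beta(t)\,dt.$$
Therefore $\alpha_*(t)=v_\beta(t)((r/t)^a-1)_+$ satisfies
$$\frac1\pi\int t^{2a}\alpha_*=L,\qquad\frac1\pi\int\frac{\alpha_*v_\beta}{\alpha_*+v_\beta}=\frac1\pi\int(1-xt^a)_+v_\beta=\Phi(\beta). \tag{19}$$
Cutting $\alpha_*$ off continuously near $0$ gives profiles $\alpha\uparrow\alpha_*$ to which Proposition 7 applies.

**Lower bound for $k=3$.** Use Proposition 7 with $m=m_n$. Then $v(t)=Me^{\beta_n((1-\delta)t^2-1)}$.

If $\beta<\infty$, let $n\to\infty$, then $\delta\downarrow0$, then $\alpha\uparrow\alpha_*$. By (19), $\liminf m_n^{2a}\mathcal R_n^*\ge\Phi(\beta)$.

If $\beta=\infty$, fix $r>1$ and take $\delta$ with $(1-\delta)r^2>1$. Choose $\alpha$ supported in $[r,r^2]$ with $\pi^{-1}\int t^{2a}\alpha=(1-\delta)L$. Then $v\to\infty$ on the support of $\alpha$, so
$$\liminf m_n^{2a}\mathcal R_n^*\ge\frac{1-\delta}\pi\int\alpha\ge(1-\delta)^2r^{-4a}L.$$
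Let $\delta\downarrow0$ and then $r\downarrow1$.

Together with (18) and $\mathcal R_n^*\le\widehat{\mathcal R}_n$, this proves (2). The first and third regimes, and the criterion for the classical rate, follow from (17). The second follows by substituting $u=T^{1/(2a+1)}t$ in (2). Theorem 3 is proved.

**Lower bound for $k=2$.** Suppose $\gamma_n\to0$, and take $m=m_n$ in Proposition 7. Then $\beta_n\to0$, so $v\to M=v_0$ whatever the value of $A'$. The preceding argument gives $\liminf m_n^{2a}\mathcal R_n^*\ge P$, which matches (18).

For a general sequence, fix a nonzero profile $\alpha$ as in Proposition 7, supported in $[1,2]$, and take $\delta=1/2$. With the resulting $A'$, let $m$ solve $m^{2a+1}e^{A'\Delta m}=T$. Then $v\ge M$ on $[1,2]$, so $\mathcal R_n^*\ge cm^{-2a}$ for large $n$. By (17), applied with both $A$ and $A'$, this matches (18) in order. Theorem 4 follows. $\square$
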